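\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Graded $F$-modules and Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[x_1,\dots,x_n]$, with $k$ algebraically closed of characteristic
$p>0$, and let $\M$ be a graded $F$-finite $F$-module with one associated
prime. Let $r$ be its generic rank, let $d\geqslant2$ and $\delta$ be the
dimension and degree of its support, and let $s$ be its conductor, a measure of
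ramification in codimension one. We show that the length and all Bass numbers of
every subquotient of $\M$ are at most $C(n)\,r\delta(1+s)^{d-1}$, and that the
$i$-th Bass number at the origin vanishes for $i<d-s$, whatever the rank. The
main tool is a syzygy theorem: every graded $F$-finite $F$-module is resolved by
$F$-modules generated by free modules with bases in degrees between $-n$ and $0$.

As consequences, we obtain bounds for ungraded $F$-modules, and a measure of
complexity that is controlled explicitly under tensor products, inverse images,
linear direct images and local cohomology.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $k$ is an algebraically closed field of characteristic $p>0$,
$R=k[x_1,\dots,x_n]$ has its standard grading, and $\m=(x_1,\dots,x_n)$. We write
$\mu^i(\q,-)$ for the $i$-th Bass number at a prime $\q$.

Huneke and Sharp \cite{HS93} proved that the modules $H^i_I(R)$ have finite Bass
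numbers. Lyubeznik \cite{L97} extended this to all $F$-finite $F$-modules and
proved that these have finite length. Zhang \cite{Z12} introduced graded
$F$-modules and determined those supported at $\m$: their socles lie in degree
$-n$. We take up a question that these finiteness theorems leave open:
{\it Are the length and the Bass numbers of an $F$-module bounded by what can be
seen of it in codimension at most one?}

The corresponding problem for $\ell$-adic sheaves, $\ell\neq p$, is well
understood. Hu and Teyssier \cite{HT25} bound Betti numbers by the rank times a
polynomial in the ramification. Sawin, Forey, Fres\'an and Kowalski \cite{SFFK}
construct a complexity that is controlled under the usual operations. By
\cite{EK04}, $F$-finite $F$-modules correspond to perverse sheaves with
$\ell=p$, where the tools of those papers are not available. In this case Pink
\cite{P00} and Miller \cite{M10} gave estimates on curves. In higher dimension,
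the degrees of generators of $I$ are known to bound the length of $H^i_I(R)$
\cite{KMSZ} and the heights of its associated primes \cite{Z11}.

Theorem \ref{T:main} answers the question in every dimension, for arbitrary rank
and arbitrary wild ramification. Let $\M$ be a graded $F$-finite $F$-module with
one associated prime, and let $r,d,\delta,s$ be as in the abstract. Then every
subquotient $\N$ of $\M$ satisfies
\[
\mu^i(\q,\N)\leqslant\binom nt\,r\delta\sum_{j=0}^t
\binom{\lfloor s\rfloor+j-1}{d-1},\qquad t=i+\dim R/\q,
\]
at every prime $\q$. A similar inequality counts the composition factors. The
bound is linear in the rank and independent of $p$. It is zero for $t<d-s$, and
its order of growth in $s$ is optimal for the length. Section 4 treats iterated
local cohomology, Lyubeznik numbers and ungraded modules. It also gives a version
of the theory of \cite{SFFK} for $F$-modules.

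The proof has two steps. A syzygy theorem (Theorem \ref{T:syz}) reduces all these
invariants to the graded pieces of the minimal root in degrees $-n,\dots,0$.
These pieces are then realized as differential forms with simple poles on a
finite cover, and counted. That a Cartier operator contracts degrees into a
bounded interval is an idea of Anderson \cite{A00}; degree arguments of this kind
are also used in \cite{Z11,Z12,KMSZ}. Minimal roots are due to Lyubeznik
\cite{L97} and Blickle \cite{B08}; see also \cite{BB11}.

Our results are inequalities in positive characteristic. They do not give an
Euler--Poincar\'e formula. Nor do they settle the open problems on numbers of
defining equations in characteristic zero \cite{HP21}, which are a main
motivation for the study of local cohomology.

\section{Preliminaries}

We use the terminology of \cite{L97}. The Frobenius functor $F$ is exact. If $M$
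is graded, $F(M)$ is graded by $\deg(f\otimes u)=\deg f+p\deg u$. We put
$\binom ab=0$ whenever $a<b$.

\begin{definition}[\cite{Z12}]
A graded $F$-module is a graded $R$-module $\M$ together with a degree preserving
isomorphism $\theta:\M\to F(\M)$.
\end{definition}

A degree preserving map $\beta:M\to F(M)$ \emph{generates} the graded $F$-module
$\varinjlim F^l(M)$, and this construction is exact. A graded $F$-module is
\emph{$F$-finite} if it arises in this way from a finitely generated $M$.
Submodules, subquotients and composition factors of a graded $F$-module are taken
in the category of graded $F$-modules.

For $q=p^l$, the ring $R$ is free over $R^q$ on the monomials $x^a$ with
$0\leqslant a_i<q$. Write $\overline{q-1}=(q-1,\dots,q-1)$. We need the following
duality.

\begin{theorem}[{\cite[Theorem 3.3]{LZZ}}]\label{T:dual}
The formula
\[
\beta(u)=\sum_{0\leqslant a_i<q}x^a\otimes\kappa(x^{\overline{q-1}-a}u)
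\]
is a bijection between the $R$-linear maps $\beta:M\to F^l(M)$ and the additive
maps $\kappa:M\to M$ satisfying $\kappa(f^qu)=f\kappa(u)$ for all $f\in R$.
\end{theorem}

The same formula works over a field with a finite $p$-basis, with the $p$-basis
in place of the variables.

If $\beta:M\to F(M)$ corresponds to $\kappa$, then the iterate
$\beta^l:M\to F^l(M)$ corresponds to $\kappa^l$. So for a submodule
$M'\subseteq M$,
\begin{equation}\label{E:test}
\beta^l(u)\in F^l(M')\quad\Longleftrightarrow\quad\kappa^l(Ru)\subseteq M'.
\end{equation}
Define the \emph{weight} of a homogeneous element $u$ to be $\deg u+n$. Then
$\beta$ is degree preserving exactly when $\kappa$ sends elements of weight $pj$
to elements of weight $j$ and kills those of weight prime to $p$.

\begin{lemma}\label{L:pure}
Suppose $\beta:M\to F(M)$ generates $\M$, with $M$ finitely generated and
$\kappa(M)=M$. Then the annihilator of $M$ is a radical ideal, and
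$\Supp\M=\Supp M$.
\end{lemma}
\begin{proof}
We have $fM=\kappa^l(f^{p^l}M)$ for all $l$, which gives the first claim. Let $T$
be the kernel of $M\to\M$. By \eqref{E:test}, $\kappa^l(T)=0$ for large $l$, so
$fM\subseteq T$ implies $fM=0$. Thus $M$ and $M/T$ have the same support. Finally
$\M$ is the union of the modules $F^l(M/T)$, and $F$ preserves supports.
\end{proof}

Let $\M$ be a graded $F$-finite $F$-module, and let $\kappa$ correspond to
$\theta$. A \emph{root} of $\M$ is a finitely generated graded submodule $M$ of
the $R$-module $\M$ such that $\kappa(M)\subseteq M$ and, for each $u\in\M$,
$\kappa^l(Ru)\subseteq M$ for large $l$. By \eqref{E:test}, this says that
$\theta$ restricts to a map $M\to F(M)$ that generates $\M$. If a finitely
generated module generates $\M$, its image in $\M$ is a root.

If $M$ is a root and $f$ is homogeneous, then
\begin{equation}\label{E:loc}
f^{-1}M\ \text{ is a root of }\ \M_f,
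\end{equation}
because $\kappa^l(Ru/f^a)\subseteq f^{-1}\kappa^l(Ru)$ when $p^l\geqslant a$.

\begin{lemma}\label{L:min}
The module $\M$ has a smallest root $\M^\flat$, and $\kappa(\M^\flat)=\M^\flat$.
If $y_1,\dots,y_e$ are linear forms such that $\M^\flat$ is finite over
$B=k[y_1,\dots,y_e]$, then $\M^\flat$ is generated over $B$ by homogeneous
elements of weights between $0$ and $e$.
\end{lemma}
\begin{proof}
Let $M$ be a root, generated over $B$ by finitely many homogeneous elements $u_i$
of weights $w_i$. For $q=p^l$, the module $\kappa^l(M)$ is generated over $B$ by
the elements $\kappa^l(y^au_i)$ with all entries of $a$ less than $q$. The weight
of such an element, if it is not zero, is an integer between $w_i/q$ and
$e+(w_i-e)/q$. For large $l$ it lies between $0$ and $e$.

Take $B=R$. The roots $\kappa^l(M)$ decrease, and for large $l$ they are
generated by subspaces of one finite-dimensional space. So they stabilize, and we
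call their stable value $\M^\flat$. Any root $M'$ contains $\kappa^l(M)$ for
large $l$, hence contains $\M^\flat$. The last assertion follows from the first
paragraph applied to $M=\M^\flat$.
\end{proof}

For $\M$ supported at $\m$ one can take $e=0$. Then $\M^\flat$ lies in degree
$-n$, which is the phenomenon found in \cite{Z12}.

\begin{definition}
Let $h_j(\M)$ be the dimension of the weight $j$ part of $\M^\flat$, and put
$c_t(\M)=h_0(\M)+\dots+h_t(\M)$. The complexity of $\M$ is $c(\M)=c_n(\M)$.
\end{definition}

If $\beta:M\to F(M)$ generates $\M$ and $M$ is finitely generated, then
$h_j(\M)\leqslant\dim_kM_{j-n}$. If $\N$ is a submodule of $\M$, then
$\M^\flat\cap\N$ is a root of $\N$, and the image of $\M^\flat$ is a root of
$\M/\N$. Hence
\begin{equation}\label{E:super}
h_j(\N)+h_j(\M/\N)\leqslant h_j(\M).
\end{equation}
Since $c(\M)=0$ only for $\M=0$, it follows that $\M$ has finite length.

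Suppose that $\M$ has a single associated prime $\p$. This holds for every simple
module, since $H^0_\p(\M)$ is a submodule for each associated prime $\p$. Let
$d(\M)$ and $\delta(\M)$ be the dimension and the multiplicity of $R/\p$, and let
$r(\M)=\mu^0(\p,\M)$.

\begin{lemma}\label{L:rank}
In this situation $\M^\flat$ is a torsion-free $R/\p$-module of rank $r(\M)$.
\end{lemma}
\begin{proof}
It is killed by $\p$ by Lemma \ref{L:pure}, and it is torsion-free because $\p$
is its only associated prime. Let $r$ be its rank. Then $\M_\p$ is an increasing
union of modules isomorphic to $(R_\p/\p^{[q]}R_\p)^r$, each of which has a socle
of dimension $r$. So $r=\mu^0(\p,\M)$.
\end{proof}

\section{The Main Result}

We begin with the syzygy theorem. It holds with no assumption on the support.

\begin{theorem}\label{T:syz}
Let $\M$ be a graded $F$-finite $F$-module. There are a complex
$0\to G_n\to\dots\to G_0\to0$ of graded free $R$-modules and a degree preserving
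chain map $G\to F(G)$ such that:
\begin{enumerate}
\item the complex $\varinjlim F^l(G)$ is a resolution of $\M$;
\item $G_i$ has a basis in degrees between $i-n$ and $0$;
\item $\rank G_i\leqslant\binom ni c_{n-i}(\M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be the minimal graded free resolution of $M=\M^\flat$. Since $F(P)$
resolves $F(M)$, the map $M\to F(M)$ lifts to a degree preserving chain map
$P\to F(P)$. By exactness of direct limits, $\varinjlim F^l(P)$ resolves $\M$.

Let $G_i\subseteq P_i$ be spanned by the basis elements of degree at most $0$.
Then $G$ is a subcomplex. The basis elements of $F(P)$ of degree at most $0$ are
those of $F(G)$, so the chain map carries $G$ into $F(G)$. The quotient $Q=P/G$
is finitely generated and lives in positive degrees. Hence $F^l(Q)$ lives in
degrees at least $p^l$, and $Q\to F^l(Q)$ is zero for large $l$. Therefore
$\varinjlim F^l(Q)=0$, which proves (1).

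By Lemma \ref{L:min}, $M$ lives in degrees at least $-n$. The space
$\Tor_i(M,k)$ is a subquotient of the Koszul term $M(-i)^{\binom ni}$. This term
vanishes in degrees below $i-n$, and its part in degrees at most $0$ has
dimension $\binom nic_{n-i}(\M)$. This proves (2) and (3).
\end{proof}

\begin{theorem}\label{T:bass}
Let $\M$ be a graded $F$-finite $F$-module.
\begin{enumerate}
\item For every prime $\q$ of $R$, homogeneous or not, and $t=i+\dim R/\q$, we
have $\mu^i(\q,\M)\leqslant\binom ntc_t(\M)$.
\item We have $\sum r(\LL)\delta(\LL)\leqslant c_t(\M)$ for every $t$, where
$\LL$ runs through the composition factors with $d(\LL)\leqslant t$, counted with
multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $h$ be the height of $\q$, so that $h-i=n-t$. The Koszul complex on a
regular system of parameters of $R_\q$ is self-dual. Hence $\mu^i(\q,\M)$ is the
dimension of $\Tor_{n-t}(k(\q),\M)$ over the residue field $k(\q)$. The
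resolution in Theorem \ref{T:syz} is flat. Its $(n-t)$-th term, tensored with
$k(\q)$, is a direct limit of vector spaces of dimension $\rank G_{n-t}$. So
$\mu^i(\q,\M)\leqslant\rank G_{n-t}$.

(2) Let $e=d(\LL)$, and choose a linear Noether normalization
$B=k[y_1,\dots,y_e]$ of the support of $\LL$. By Lemma \ref{L:rank}, $\LL^\flat$
has rank $r(\LL)\delta(\LL)$ over $B$. By Lemma \ref{L:min}, it is generated over
$B$ in weights between $0$ and $e$. Thus $r(\LL)\delta(\LL)\leqslant c_e(\LL)$,
and \eqref{E:super} finishes the proof.
\end{proof}

It remains to estimate the numbers $h_j$. For the rest of this section, $\M$ is a
graded $F$-finite $F$-module with a single associated prime $\p$. We abbreviate
$r=r(\M)$, $d=d(\M)$ and $\delta=\delta(\M)$, and we assume $d\geqslant2$. Let
$X=\operatorname{Proj}R/\p$, let $m=d-1$ be its dimension, and let $K$ be its
function field. Let $N=\M^\flat(-n)$, so that $N_j$ is the weight $j$ part of
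$\M^\flat$.

Let $W$ be the space of fractions $u/g$, where $u\in N_j$ and $g\in R_j\setminus\p$
for some $j$. It is a $K$-vector space of dimension $r$. By Lemma \ref{L:rank}, we
get the same space if we replace $\M^\flat$ by the annihilator of $\p$ in $\M$.
The rule $\kappa(u/g^p)=\kappa(u)/g$ extends $\kappa$ to $W$.

For a separable algebraic extension $L$ of $K$, let $\omega_L=\Omega^m_{L/k}$ and
let $C$ be the Cartier operator on $\omega_L$. We recall its basic properties
from \cite[\S1.3]{BK05}. Let $z_1,\dots,z_m$ be a separating transcendence basis
of $K$, and write $f\in L$ as $\sum z^af_a^p$ with $0\leqslant a_i<p$. Then
$C(f\,dz)=f_{\overline{p-1}}\,dz$. In particular $C(f^p\eta)=fC(\eta)$. On a
smooth variety, $C$ takes regular forms to regular forms.

\begin{lemma}\label{L:galois}
Let $V$ be the $\mathbb{F}_p$-vector space of $K$-linear maps
$\varphi:W\to\omega_{K^{\rm sep}}$ with $\varphi\kappa=C\varphi$. Then
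$\dim V=r$, and the maps in $V$ have no common kernel.
\end{lemma}
\begin{proof}
Let $\beta:W\to F(W)$ correspond to $\kappa$ with respect to the $p$-basis $z$,
as in Theorem \ref{T:dual}. We claim that $\beta$ is injective. Suppose
$\beta(u/g)=0$, that is, $\kappa(K\cdot u/g)=0$. Choose a linear form $y\notin\p$.
If $f$ is homogeneous and $fu\in N_{pj}$, then $fu/y^{pj}$ lies in $K\cdot u/g$,
so $\kappa(fu)=0$. If the weight of $fu$ is prime to $p$, then $\kappa(fu)=0$ as
well. By \eqref{E:test}, $\theta(u)=0$, so $u=0$. This proves the claim, and
$\beta$ is bijective by comparing dimensions.

Write $\varphi=\psi\,dz$ with $\psi\in\operatorname{Hom}_K(W,K^{\rm sep})$. The
formula for $C$ shows that $\varphi\kappa=C\varphi$ if and only if
$\psi=F(\psi)\circ\beta$. The operator $\psi\mapsto F(\psi)\circ\beta$ is
$p$-linear, and its image spans. For such an operator on a finite-dimensional
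space over a separably closed field, an $\mathbb{F}_p$-basis of the fixed vectors
is a basis of the space \cite[Proposition 4.1.1]{K73}.
\end{proof}

The absolute Galois group of $K$ acts on $V$. Let $L$ be the finite Galois
extension of $K$ fixed by the kernel of this action. Every $\varphi\in V$ takes
values in $\omega_L$. Let $Y$ be the normalization of $X$ in $L$, let $H$ be the
pullback of the hyperplane class to $Y$, and put $\nu=H^m=\delta[L:K]$. The degree
of a Weil divisor $Z$ on $Y$ is $\deg Z=Z\cdot H^{m-1}$.

\begin{definition}
Let $D$ be the sum of the prime divisors of $Y$ whose image in $X$ is the
projectivized support of a composition factor of $\M$. The conductor of $\M$ is
\[
s=s(\M)=d+\frac{\deg(K_Y+D)}{\nu}.
\]
\end{definition}

Choose a finite, generically \'etale linear projection $\pi:X\to\PP^m$, and let
$\rho:Y\to\PP^m$ be the composite map, which has degree $\nu$. Then $\nu s$ is
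the degree of $D$ plus the degree of the ramification divisor of $\rho$. So
$s\geqslant0$, and $s$ is a sum of local contributions from points of codimension
one. If $\M$ is simple, then $D=0$ and $s$ depends only on $X$ and the
representation $V$.

For example, suppose $X=\PP^m$. A prime divisor $Z\subset X$ contributes nothing
if $V$ is unramified along $Z$ and $Z$ is not the support of a composition
factor. It contributes at most $\deg Z$ if $V$ is tamely ramified along $Z$. If
the residue extension is separable and $\lambda$ is the largest upper
ramification break, it contributes at most $(1+\lambda)\deg Z$, by the formula
for the different \cite[Chapter IV]{S79}.

For $u\in N_j$ and $\varphi\in V$, we define a rational section of $\omega_Y(jH)$
by $\varphi(u)=\varphi(u/y^j)\otimes y^j$, where $y\notin\p$ is a linear form.
It does not depend on $y$, and $\varphi(fu)=f\varphi(u)$ for homogeneous $f\in R$.

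\begin{lemma}\label{L:poles}
The sections $\varphi(u)$ have at most simple poles, and all their poles lie
on $D$.
\end{lemma}
\begin{proof}
Fix a prime divisor $E\subset Y$, and choose $y$ not vanishing on $E$. Since $N$
is finitely generated and $V$ is finite, the pole orders along $E$ of all the
$\varphi(u)$ have a maximum $a$. Suppose $a\geqslant1$. The variety $Y$ is smooth
at the generic point of $E$. Hence $C$ takes forms with a pole of order at most
$a$ to forms with a pole of order at most $\lceil a/p\rceil$. Every element of
$N_j$ is $\kappa(u)$ for some $u\in N_{pj}$, and
$\varphi(\kappa(u)/y^j)=C\varphi(u/y^{pj})$. So $a\leqslant\lceil a/p\rceil$,
which forces $a=1$.

Let $N'$ be the submodule of $N$ spanned by the homogeneous $u$ for which every
$\varphi(u)$ is regular along $E$. It is stable under $\kappa$. Let $\q$ be the
homogeneous prime of the image of $E$ in $X$. Since $a=1$, the module $N/N'$ is
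nonzero and killed by $\q$. It is torsion-free over $R/\q$, because homogeneous
elements outside $\q$ do not vanish along $E$. As $\kappa$ is surjective on
$N/N'$, Lemma \ref{L:pure} shows that $N/N'$ generates a quotient of $\M$ with
support $V(\q)$. Some composition factor of this quotient has support $V(\q)$.
So $E$ is a component of $D$.
\end{proof}

\begin{theorem}\label{T:hilb}
For every $j\geqslant0$,
\[
h_j(\M)\leqslant r\delta\binom{\lfloor s\rfloor+j-1}{d-1}.
\]
\end{theorem}
\begin{proof}
The sheaf $\mathscr{E}=\pi_*\widetilde N$ on $\PP^m$ is torsion-free of rank
$r\delta$. Choose a closed point $z\in\PP^m\setminus\rho(D)$ over which $\rho$ is
\'etale and at which $\mathscr{E}$ is free. Let $\mathfrak{n}$ be the maximal
ideal of $z$. The space $N_j$ embeds in the stalk $\mathscr{E}(j)_z$. By Lemma
\ref{L:poles}, each $\varphi\in V$ maps this stalk linearly into
$(\rho_*\omega_Y(jH))_z$.

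Suppose that a nonzero $u\in N_j$ lies in $\mathfrak{n}^t\mathscr{E}(j)_z$, where
$t\geqslant0$. By Lemma \ref{L:galois} we can choose $\varphi\in V$ with
$\varphi(u)\neq0$. By Lemma \ref{L:poles}, the divisor
$Z=\operatorname{div}\varphi(u)+D$ is effective. Its class is $K_Y+D+jH$, so
$\rho_*Z$ is an effective divisor on $\PP^m$ of degree $\nu(s-d+j)$.

The section $\varphi(u)$ vanishes to order at least $t$ at each of the $\nu$
points over $z$, and $\rho$ is \'etale there. Hence $\rho_*Z$ has multiplicity at
least $\nu t$ at $z$. The multiplicity of a hypersurface at a point is at most
its degree, so $t\leqslant s-d+j$.

Put $t_0=\lfloor s\rfloor-d+j$. If $t_0<0$, we have shown that $N_j=0$. Otherwise
$N_j$ embeds in $\mathscr{E}(j)_z/\mathfrak{n}^{t_0+1}\mathscr{E}(j)_z$, whose
dimension is $r\delta\binom{t_0+m}{m}$.
\end{proof}

We can now state the main result. Put
\[
b_t(s)=r\delta\sum_{j=0}^t\binom{\lfloor s\rfloor+j-1}{d-1}.
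\]

\begin{theorem}\label{T:main}
Let $\M$ be a graded $F$-finite $F$-module with a single associated prime, with
invariants $r$, $\delta$, $d\geqslant2$ and conductor $s$. Let $\N$ be a
subquotient of $\M$.
\begin{enumerate}
\item For every prime $\q$ of $R$ and $t=i+\dim R/\q$, we have
$\mu^i(\q,\N)\leqslant\binom ntb_t(s)$.
\item We have $\sum r(\LL)\delta(\LL)\leqslant b_t(s)$, where $\LL$ runs through
the composition factors of $\N$ with $d(\LL)\leqslant t$.
\item We have $\mu^i(\q,\N)=0$ whenever $i+\dim R/\q<d-s$. Every composition
factor of $\N$ has support of dimension at least $d-s$.
\end{enumerate}
In particular, the length of $\N$ and the sum of its Bass numbers at any prime
are at most $2^n(n+1)\,r\delta(s+n)^{d-1}$.
\end{theorem}
\begin{proof}
By \eqref{E:super} and Theorem \ref{T:hilb}, $c_t(\N)\leqslant b_t(s)$. Now
Theorem \ref{T:bass} gives (1) and (2). If $t<d-s$, then
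$\lfloor s\rfloor+t-1<d-1$, so $b_t(s)=0$; this gives (3). For the last
statement, note that $b_t(s)\leqslant(n+1)r\delta(s+n)^{d-1}$ for
$t\leqslant n$.
\end{proof}

\begin{example}
Let $n\geqslant2$, let $f=\ell_1\cdots\ell_s$ be a product of general linear
forms, and let $\M=R_f$. Then $Y=X=\PP^{n-1}$ and $D=V(f)$, so the conductor is
$s$. For every set $J$ of at most $n$ indices,
$H^{|J|}_{(\ell_i\,:\,i\in J)}(R)$ is a subquotient of $\M$. Therefore $\M$ has
length at least $\binom s{n-1}$, and for $s\leqslant n$ it has a composition
factor of dimension exactly $n-s$. Taking direct sums of $r$ copies, we see that
the order $rs^{d-1}$ in part (2) and the range in part (3) cannot be improved.
\end{example}

\section{Applications}

We first apply the main theorem to iterated local cohomology with coefficients
in $\M$.

\begin{theorem}
Let $\M$ be as in Theorem \ref{T:main}, and let
$T=H^{i_1}_{I_1}\circ\dots\circ H^{i_a}_{I_a}$. Suppose that lists of homogeneous
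generators of $I_1,\dots,I_a$ contain $v$ forms in all, whose degrees add up to
$e$. Then Theorem \ref{T:main}(1)--(3) holds for every subquotient of $T(\M)$,
with $2^vb_t(s+e)$ in place of $b_t(s)$ and $s+e$ in place of $s$.
\end{theorem}
\begin{proof}
Compute each functor by a \v{C}ech complex. Since localization is exact, $T(\M)$
is a subquotient of a direct sum of at most $2^v$ modules $\M_f$ with
$\deg f\leqslant e$. If $f\in\p$, then $\M_f=0$. Otherwise $\M_f$ has the same
$W$, and so the same $Y$, as $\M$. Its additional composition factors are
supported in $V(f)$, so $\deg D$ increases by at most $\nu\deg f$. Thus
$s(\M_f)\leqslant s+e$. Theorem \ref{T:hilb} and \eqref{E:super} give
$c_t(T(\M))\leqslant2^vb_t(s+e)$, and Theorem \ref{T:bass} applies.
\end{proof}

For $\M=R$, the bound on dimensions of supports recovers the homogeneous case of
the theorem of \cite{Z11}.

When there is no ramification, the conductor is a classical invariant of $X$.

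\begin{theorem}
Let $X=\operatorname{Proj}R/\p$ be normal, of dimension $d-1\geqslant1$, degree
$\delta$ and sectional genus $g$. Let $\M$ be either $H^{n-d}_\p(R)$, or a simple
graded $F$-finite $F$-module with associated prime $\p$ whose representation $V$
is unramified in codimension one on $X$. Then
\[
s(\M)=2+\frac{2g-2}{\delta}.
\]
In particular, the Lyubeznik numbers
$\lambda_{i,d}=\mu^i(\m,H^{n-d}_\p(R))$ satisfy
$\lambda_{i,d}\leqslant\binom nib_i(s)$ with $r=1$, and they vanish for
$i<d-2-(2g-2)/\delta$.
\end{theorem}
\begin{proof}
The module $H^{n-d}_\p(R)$ has $\p$ as its only associated prime. It is generated
by the canonical module of $R/\p$ with its Cartier operator, and it is simple at
the regular points of $R/\p$; see \cite{B04}. So in this case $r=1$, $L=K$ and
$D=0$. In the other case $D=0$ by simplicity, and $K_Y$ is the pullback of $K_X$.
In both cases, adjunction on a general curve section of $X$ gives
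\[
\frac{\deg K_Y}{\nu}=\frac{2g-2}{\delta}-(d-2).
\]
The last assertion is Theorem \ref{T:main} with $\q=\m$.
\end{proof}

Next we show that the complexity behaves well under the basic operations.

Let $R'=k[x_1,\dots,x_{n'}]\subseteq R$. Regard $\M^\flat$ as an $R'$-module,
regraded so that its weights are unchanged. By Theorem \ref{T:dual}, the operator
$\kappa$ makes it generate a graded $F$-module over $R'$. We call this the direct
image $\pi_+\M$; compare \cite{BB11}.

\begin{theorem}
Let $\M$ and $\N$ be graded $F$-finite $F$-modules over $R$. The graded
$F$-modules below are $F$-finite, and they satisfy the following inequalities.
\begin{enumerate}
\item $\sum_ic(\Tor_i^R(\M,\N))\leqslant27^n\,c(\M)\,c(\N)$.
\item If $R\to S=k[z_1,\dots,z_{n'}]$ sends each $x_i$ to a form of degree
$e\geqslant1$, then
\[
\sum_ic(\Tor_i^R(S,\M))\leqslant2^n\binom{en+n'}{n'}c(\M).
\]
\item If $I$ is generated by $v$ forms whose degrees add up to $e$, then
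\[
\sum_ic(H^i_I(\M))\leqslant2^v\binom{e+2n}{n}c(\M).
\]
\item $c(\pi_+\M)\leqslant c(\M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ and $G'$ be the complexes given by Theorem \ref{T:syz} for $\M$ and $\N$.
Their total ranks are at most $2^nc(\M)$ and $2^nc(\N)$.

(1) The functor $F$ commutes with tensor products, so $H_i(G\otimes G')$
generates $\Tor_i(\M,\N)$. The complex $G\otimes G'$ has a basis in degrees at
least $-2n$. Each basis element contributes at most
$\binom{3n}n\leqslant(27/4)^n$ dimensions in degrees at most $0$. This gives (1).

(2) In the same way, $H_i(S\otimes_RG)$ generates $\Tor_i^R(S,\M)$, with the
degrees in $G$ multiplied by $e$. The basis now lies in degrees at least $-en$,
and each basis element contributes at most $\binom{en+n'}{n'}$ dimensions in
degrees at most $0$.

(3) By Lemma \ref{L:min}, $\M^\flat$ is generated by at most $c(\M)$ elements of
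degree at least $-n$. So \eqref{E:loc} gives
$c(\M_f)\leqslant\binom{e+2n}nc(\M)$ when $\deg f\leqslant e$. Apply
\eqref{E:super} to the \v{C}ech complex.

(4) Let $M'\subseteq\M^\flat$ be the $R'$-submodule generated by the elements of
weight at most $n'$. It is finitely generated. For a homogeneous $u$ of weight
$w$, the module $\kappa^l(R'u)$ is generated over $R'$ in weights at most
$n'+(w-n')/p^l$, as in Lemma \ref{L:min}. Hence $M'$ is stable under $\kappa$,
and $\kappa^l(R'u)\subseteq M'$ for large $l$. By \eqref{E:test}, $\M^\flat/M'$
generates the zero module. So $M'$ generates $\pi_+\M$, and
$c(\pi_+\M)\leqslant c_{n'}(\M)$.
\end{proof}

Finally we remove the grading. Let $S=k[x_0,\dots,x_n]$, and identify $R$ with
the degree zero part of $S_{x_0}$. For an $F$-module $\M$ over $R$, the module
$\M^h=S_{x_0}\otimes_R\M$ is a graded $F$-module over $S$.

\begin{theorem}
Let $\M$ be an $F$-finite $F$-module over $R$, not necessarily graded, with a
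single associated prime $\p$. Let $d=\dim R/\p\geqslant1$, let $\delta$ be the
degree of $V(\p)$, and let $r=\mu^0(\p,\M)$. Then $\M^h$ is $F$-finite. If $s$ is
its conductor, then for every $F$-module subquotient $\N$ of $\M$, the length of
$\N$ and the sum of its Bass numbers at any prime are at most
\[
2^{n+1}(n+2)\,r\delta(s+n+1)^{d}.
\]
\end{theorem}
\begin{proof}
Let $M'\subseteq\M^h$ be the $S$-submodule generated by a finite generating set
of a root of $\M$ in the sense of \cite{L97}. Then
$\theta(M')\subseteq x_0^{-b}F(M')$ for some $b\geqslant0$. Since
$2b\leqslant pb$, the module $M''=x_0^{-b}M'$ satisfies
$\theta(M'')\subseteq F(M'')$. It generates a graded $F$-finite submodule of
$\M^h$ whose localization at $x_0$ is $\M^h$. So $\M^h$ is $F$-finite by
\eqref{E:loc}. Its only associated prime is the homogenization $\p^h$, and its
invariants are $r$, $\delta$ and $d+1$.

The functor $\N\mapsto\N^h$ is exact and faithful. Thus $\N^h$ is a subquotient
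of $\M^h$, and its length is at least that of $\N$. For a prime $\q$ of $R$, the
map $R_\q\to S_{\q^h}$ is flat and $\q$ generates the maximal ideal of
$S_{\q^h}$. Hence $\mu^i(\q,\N)=\mu^i(\q^h,\N^h)$. Theorem \ref{T:main}, applied
over $S$, gives the bound.
\end{proof}

\end{document}
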